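\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\begin{document}

\begin{frontmatter}

\title{Classification and enumeration of solitary wave solutions for nonlinear
partial differential equations with monomials of odd and even grades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The method of simplest equation reduces the search for solitary waves to a
nonlinear algebraic system that may have no solution. We study this system in
arbitrary order, for waves built from $1/\cosh^2$ and its derivative, with the
linear part of the differential equation among the unknowns. First we find all
smooth solitary waves that are compatible with every polynomial nonlinearity.
They are given by a closed formula and correspond to pairs of numerical
semigroups. Then we count all solutions of the algebraic system. For every
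$p\ge2$ and $W\ge3p$, a generic nonlinearity of weight $W$ admits exactly
$\binom{W-2}{p-2}$ normalized complex profiles of degree $p$. The same count
holds for the nonlinearity $u^m$, with $W=mp$, when $mp-1$ is prime. Examples
are given for equations with mixed grades and for equations with grades of one
parity.
\end{abstract}

\end{frontmatter}

\section{Introduction}
Solitary waves occur in models of fluids, plasmas and optical fibers. Most of
these models are not integrable, and their exact waves are sought by direct
methods such as the method of simplest equation \cite{kudr05,vdv15}. Vitanov and
Dimitrova \cite{vd14} applied this method to an arbitrary polynomial PDE. They
showed that the substitution $u=\gamma/\cosh^2(\alpha x+\beta t)$ produces a
finite algebraic system whose nontrivial solutions, if there are any, give
solitary waves. The result was extended to $1/\cosh^n$ in \cite{vdi17}, where
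the size and the nonlinearity of the algebraic system are named as the limits of
the method. Eremenko's theorem \cite{erem,cmnw} determines the form of all
meromorphic traveling waves for a class of equations, but it also leaves an
algebraic system to be solved.
\par
Such systems have been solved order by order for equations of
Kuramoto--Sivashinsky type \cite{kudr90,rsk} and for higher-order
Korteweg--de Vries equations \cite{ko,dp,pzdh,mh}. Waves built from powers of
$1/\cosh$ are also known for cubic media with high-order dispersion \cite{qas}.
In high order the waves exist only for special coefficients of the linear terms,
so these coefficients are treated as unknowns. We adopt the same point of view
and ask two questions. Which waves are available for every nonlinearity? How
many solutions does the algebraic system have in total? To our knowledge neither
question has been answered for arbitrary order.
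\par
Let $\mathcal P$ be a polynomial in $u(x,t)$ and its derivatives, with constant
coefficients and without constant term. For $u=u(\xi)$, $\xi=\alpha x+\beta t$,
the equation $\mathcal P=0$ becomes
\begin{equation}\label{ode}
L(D)u+N[u]=0,\qquad D=\frac12\frac{d}{d\xi}.
\end{equation}
Here $L(k)$ is a polynomial, and the \emph{nonlinearity} $N$ is a linear
combination of monomials of degree at least two in $u,Du,D^2u,\dots$ Every pair
$L,N$ comes from some $\mathcal P$. As in \cite{vd14} the simplest equation is
$f_\xi^2=4(f^2-f^3)$, with the solution $f=1/\cosh^2\xi$. We put
\[
y=e^{2\xi},\qquad \phi=\frac{y}{1+y}=\frac{1+\tanh\xi}{2},
\]
so that $f=4\phi(1-\phi)$, $D\phi=\phi(1-\phi)$ and $Dy^s=sy^s$. The polynomials
in $f$ and $f_\xi$ without constant term form the space
$\mathcal E=f\,\mathbb C[\phi]$, which is closed under products and under $D$.
The \emph{degree} of an element of $\mathcal E$ is its degree in $\phi$.
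\par
The \emph{grade} of a monomial is the sum of the orders of the derivatives in its
factors \cite{vd14}. The general case \textbf{(1)} allows all grades. In the
particular class \textbf{(1A)} all grades are odd, and in the class
\textbf{(1B)} all are even. We prove the main result for case \textbf{(1)} in
Section 2 and turn to the two particular classes in Section 3.

\section{Main result}
By a \emph{solitary wave} we mean a real function $u\in C^\infty(\mathbb R)$,
$u\not\equiv0$, that tends to $0$ as $\xi\to\pm\infty$. We call it
\emph{universal} if for every real nonlinearity $N$ it solves Eq.~(\ref{ode})
with some real $L$. This definition involves no ansatz for $u$.
\par
A \emph{numerical semigroup} is a set $S$ of nonnegative integers that contains
$0$, is closed under addition, and omits only finitely many positive integers.
The omitted integers are its \emph{gaps} and their number is its \emph{genus}.
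(Such semigroups occur in a different role in the theory of the KP hierarchy
\cite{kx}.) Let $n_g$ be the number of numerical semigroups of genus $g$. For
$g=0,\dots,5$ it equals $1,1,2,4,7,12$. For two numerical semigroups $S,S'$ with
sets of gaps $G,G'$ we define
\begin{equation}\label{U}
U_{S,S'}=\prod_{s\in G}\Big(1-\frac Ds\Big)\prod_{s\in G'}\Big(1+\frac Ds\Big)f .
\end{equation}
\par
For a given $p$, a monomial of degree $m$ and grade $r$ has \emph{weight} $mp+r$.
We write $\mathcal V_{p,W}$ for the finite-dimensional complex space of
nonlinearities whose monomials have weight at most $W$.
\par\medskip
\textbf{Theorem:}
{\itshape
\par
\textbf{(A)} Every $u\in\mathcal E$ of degree $p$ equals $A(D)f$ for a unique
polynomial $A$, of degree $p-2$, and then $N[u]=B(D)f$ for a unique polynomial
$B$. The function $u$ solves Eq.~(\ref{ode}) if and only if
\begin{equation}\label{div}
A\ \text{divides}\ B\qquad\text{and}\qquad L=-B/A .
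\end{equation}
\par
\textbf{(B)} A solitary wave is universal if and only if it equals
$\gamma\,U_{S,S'}(\mu\xi+\xi_0)$ for numerical semigroups $S,S'$ and real
constants $\gamma\ne0$, $\mu>0$, $\xi_0$. Each $U_{S,S'}$ is positive and has
exactly one critical point. Up to the choice of $\gamma,\mu,\xi_0$, the number of
universal waves of degree $p$ is
\begin{equation}\label{count1}
\sum_{g=0}^{p-2}n_g\,n_{p-2-g}\ \sim\ C\,p\Big(\frac{1+\sqrt5}{2}\Big)^{p}
\qquad(p\to\infty),
\end{equation}
where $C$ is a positive constant.
\par
\textbf{(C)} Let $p\ge2$ and $W\ge2p$, and assume one of the following:
\par
\textbf{(C1)} $N=u^m$, $W=mp$, and $W-1$ is prime;
\par
\textbf{(C2)} the interval $[2p-1,W-1]$ contains a prime, which is always true
for $W\ge3p$, and $N\in\mathcal V_{p,W}$ lies outside a certain proper algebraic
subset.
\par\noindent
Then exactly
\begin{equation}\label{count2}
\binom{W-2}{p-2}
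\end{equation}
monic polynomials $A\in\mathbb C[k]$ of degree $p-2$ give a solution $u=A(D)f$ of
Eq.~(\ref{ode}) for some $L\in\mathbb C[k]$. Each of them is a simple solution of
the algebraic system that expresses the divisibility in (\ref{div}).
}
\par\medskip
The ansatz of \cite{vd14} is the case $A=\gamma$, in which both semigroups have
no gaps. In part \textbf{(C)} the condition that $A$ be monic fixes the
amplitude. Another amplitude $\gamma$ is treated by replacing $N[u]$ with
$N[\gamma u]/\gamma$.

\begin{proof}
We begin with three formulas. Direct differentiation gives
$D(f\phi^j)=(j+1)f\phi^j-(j+2)f\phi^{j+1}$, and hence
\begin{equation}\label{F1}
f\phi^j=\frac{(1-D)(2-D)\cdots(j-D)}{(j+1)!}\,f .
\end{equation}
The simplest equation gives
\begin{equation}\label{F2}
(s^2-D^2)f^s=s\big(s+\tfrac12\big)f^{s+1}.
\end{equation}
Finally, expanding $f=4y/(1+y)^2$ we obtain, for every polynomial $A$,
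\begin{equation}\label{F3}
A(D)f=4\sum_{s\ge1}(-1)^{s-1}s\,A(\pm s)\,y^{\pm s},
\end{equation}
with the upper sign for $\xi<0$ and the lower sign for $\xi>0$.
\par
The representations in part \textbf{(A)} exist by Eq.~(\ref{F1}) and are unique
by Eq.~(\ref{F3}). Eq.~(\ref{ode}) reads $(LA+B)(D)f=0$, which means $LA+B=0$.
This proves \textbf{(A)}. Part \textbf{(B)} is proved in Steps 1--5 and part
\textbf{(C)} in Steps 6--8.

\medskip\noindent
\emph{Step 1. Every nonzero real multiple of $U_{S,S'}$ is universal.}
\par
Write $U_{S,S'}=A(D)f$. Let $\mathcal E_{S,S'}$ consist of the elements of
$\mathcal E$ whose expansion for $\xi<0$ contains only powers $y^s$ with $s\in S$,
and whose expansion for $\xi>0$ contains only powers $y^{-s}$ with $s\in S'$.
This space is closed under $D$. It is closed under products because $S$ and $S'$
are closed under addition. By Eq.~(\ref{F3}), $B(D)f$ belongs to it exactly when
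$B$ vanishes on $G$ and on $-G'$, that is, exactly when $A$ divides $B$. Thus
$\mathcal E_{S,S'}$ contains $U_{S,S'}$, hence also $N[\gamma U_{S,S'}]$, and
(\ref{div}) supplies a real $L$. Universality is clearly preserved by the change
$\xi\to\mu\xi+\xi_0$.

\medskip\noindent
\emph{Step 2. The function $U=U_{S,S'}$ is positive and has one critical point.}
\par
Let $J\ge1$ be an integer larger than all gaps. By Eq.~(\ref{F2}), $f^J$ is a
positive multiple of
\[
\prod_{s\in S,\ 0<s<J}\Big(1-\frac Ds\Big)
\prod_{s\in S',\ 0<s<J}\Big(1+\frac Ds\Big)U .
\]
If $w\in\mathcal E$ and $h=(1\mp D/s)w$, then
$w(\xi)=2s\int_0^\infty e^{-2s\tau}h(\xi\pm\tau)\,d\tau$. So $U$ is a positive
multiple of the convolution of $f^J$ with finitely many one-sided exponential
densities, and $U>0$. All these factors are log-concave, and convolution
preserves log-concavity \cite{prek}. Therefore $(\log U)_\xi$ is nonincreasing.
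It is analytic and nonconstant, so it is strictly decreasing and vanishes only at
the maximum of $U$.

\medskip
For the converse let $u$ be any universal wave. We put
$\mathcal M=\mathbb C[D]u$ and $R=\mathbb C+\mathcal M$. The choices
$N=D^iu\,D^ju$ show that $\mathcal M$ is closed under products. In particular
\begin{equation}\label{K}
u^2=K(D)u
\end{equation}
for a real polynomial $K$. This polynomial is not constant, since $u$ takes more
than two values. In Steps 3--5 let $p\ge1$ denote its degree and $\kappa$ its
leading coefficient. By Eq.~(\ref{K}), $u$ is analytic. Hence $R$ is an integral
domain, and it is generated as an algebra by $u,Du,\dots,D^{p-1}u$.

\medskip\noindent
\emph{Step 3. The algebra $R$ has transcendence degree one.}
\par
Let $R_w\subset R$ be the span of the monomials in $u,Du,\dots$ of weight at most
$w$, including the monomial $1$. Since $DR_w\subset R_{w+1}$, the operator $D$
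induces a derivation $\bar D$ of the graded algebra
$\operatorname{gr}R=\bigoplus_{w\ge0}R_w/R_{w-1}$, where $R_{-1}=0$. Let $v_j$ be
the class of $D^ju$ in $R_{p+j}/R_{p+j-1}$. These classes generate
$\operatorname{gr}R$ and satisfy $\bar Dv_j=v_{j+1}$ and $v_0^2=\kappa v_p$.
\par
We claim that no $v_j$ is zero. Otherwise all later ones are zero too, and
$\operatorname{gr}R$ is finitely generated. For an algebra homomorphism
$\chi:\operatorname{gr}R\to\mathbb C$, the map
\[
v\mapsto\sum_{j\ge0}\chi(\bar D^jv)\,\frac{z^j}{j!}
\]
is a homomorphism into $\mathbb C[[z]]$ that turns $\bar D$ into $d/dz$. It sends
$v_0$ to a polynomial $h$ with $h^2=\kappa h^{(p)}$. Comparison of degrees gives
$h=0$. Thus every $\chi$ annihilates every $v_j$, and by the Nullstellensatz the
$v_j$ are nilpotent. Then $\operatorname{gr}R$, and with it $R$, has finite
dimension. This is impossible because the powers of $u$ are linearly independent,
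and the claim follows.
\par
Every element of $R$ has the form $c+Q(D)u$, with a constant $c$ and a polynomial
$Q$. If $\deg Q=j\ge0$, the claim shows that this element is not in $R_{p+j-1}$.
Hence $\dim R_w\le w+1$. Two algebraically independent elements of $R$ would make
$\dim R_w$ grow at least quadratically, so the transcendence degree is one.

\medskip\noindent
\emph{Step 4. After a change $\xi\to\mu\xi+\xi_0$, the wave $u$ belongs to
$\mathcal E$.}
\par
By Step 3 the field of fractions of $R$ is the function field of a compact
Riemann surface $X$, and $D$ is a meromorphic vector field on $X$. The integral
closure $\tilde R$ of $R$ consists of the functions that are regular outside a
finite nonempty set $Z\subset X$, and $\tilde R/R$ has finite dimension. By
Seidenberg's theorem \cite{seid}, a derivation of a Noetherian domain containing
$\mathbb Q$ maps the integral closure into itself. So the vector field $D$ is
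holomorphic on $X\setminus Z$.
\par
Let $\omega\in Z$. By the Riemann--Roch theorem, $\tilde R$ contains functions
whose only pole is at $\omega$ and has any sufficiently large prescribed order.
The same is then true of $R$, because $R$ has finite codimension in $\tilde R$.
In a local coordinate $\tau$ at $\omega$ write
\[
D=\tau^{1-\nu}\varepsilon(\tau)\frac{d}{d\tau},\qquad
\varepsilon(0)\neq0,\quad\nu\in\mathbb Z .
\]
If $\nu\le0$, then $D$ does not increase pole orders at $\omega$, and these
orders are bounded on $R=\mathbb C+\mathbb C[D]u$, a contradiction. Hence
$\nu\ge1$. Some $D^ju$ has a pole at $\omega$, and each further application of
$D$ raises its order by exactly $\nu$. Consequently, when $\deg Q$ is large,
$c+Q(D)u$ has a pole at $\omega$ of order $\nu\deg Q+\mathrm{const}$. All large
orders occur, so $\nu=1$. Moreover, an element of $R$ with a pole of sufficiently
high order at one point of $Z$ has large $\deg Q$, and so has poles at all points
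of $Z$. Therefore $Z=\{\omega\}$.
\par
We have shown that $D$ is holomorphic on all of $X$, that it does not vanish at
$\omega$, and that $\omega$ is the only pole of $u$ on $X$. The elements of the
function field are meromorphic functions of $\xi$ near a real point. This defines
a local map from the $\xi$-plane to $X$, which is an integral curve of $2D$. It
extends to $\mathbb C$ because $X$ is compact. A compact Riemann surface with a
nonzero holomorphic vector field is a torus or a sphere, and on the sphere the
field has one double zero or two simple zeros. Accordingly there are three
possibilities:
\begin{itemize}
\item[(i)] $u$ is an elliptic function;
\item[(ii)] $u$ is a rational function of $\xi$ with exactly one pole, which is
finite;
\item[(iii)] $u=F(e^{\lambda\xi})$, where $\lambda\ne0$ and $F$ is rational with
exactly one pole, which differs from $0$ and $\infty$.
\end{itemize}
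In case (i) there are real $\xi_n\to\infty$ that tend to zero modulo the period
lattice. Then $u(\xi)=\lim u(\xi+\xi_n)=0$ for real $\xi$, which is excluded.
Since $u$ is real and smooth, its set of poles is symmetric about the real axis
and does not meet it. This excludes (ii). In case (iii) the poles form a coset of
$(2\pi i/\lambda)\mathbb Z$, so $\lambda$ is real or purely imaginary. A purely
imaginary $\lambda$ would make $u$ periodic on $\mathbb R$. Thus $\lambda$ is
real, and we may take $\lambda>0$. Then $F$ is real and its pole is negative. A
change $\xi\to\mu\xi+\xi_0$ gives $u=F(y)$ with the pole at $y=-1$. Such a
function is a polynomial in $\phi$. It vanishes at $\phi=0$ and $\phi=1$, so
$u\in\mathcal E$.

\medskip\noindent
\emph{Step 5. The wave $u$ is a multiple of some $U_{S,S'}$.}
\par
Now $u=A(D)f$ with $A$ real, and $\tilde R=\mathbb C[\phi]$. The conductor
\[
I=\{h\in\mathbb C[\phi]:\ h\,\mathbb C[\phi]\subset R\}
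\]
is a nonzero ideal of $\mathbb C[\phi]$. It is closed under $D$, because
$(Dh)w=D(hw)-h\,Dw$. Its generator $h$ therefore divides
$Dh=\phi(1-\phi)\,dh/d\phi$, so $h$ has no zeros other than $0$ and $1$. Hence
$f^J\in R$ for some $J\ge1$. This function vanishes at infinity, so it lies in
$\mathcal M$. By Eq.~(\ref{F2}) and part \textbf{(A)}, $A(k)$ divides
$\prod_{0<s<J}(s^2-k^2)$. The zeros of $A$ are thus simple and are nonzero
integers.
\par
Put $S=\{s\ge0:A(s)\ne0\}$ and $S'=\{s\ge0:A(-s)\ne0\}$, with $s$ an integer. For
positive $s\in S$, the expansion for $\xi<0$ of
$w_s=\prod_{0<r<s}(D-r)\,u\in\mathcal M$ begins with a nonzero multiple of $y^s$.
If $s_1,s_2\in S$ are positive, the expansion of $w_{s_1}w_{s_2}$ begins with a
nonzero multiple of $y^{s_1+s_2}$. This product lies in $\mathcal M$, so it has
the form $(QA)(D)f$, and Eq.~(\ref{F3}) gives $A(s_1+s_2)\ne0$. Hence $S$ is a
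numerical semigroup. The same argument for $\xi>0$ applies to $S'$, and
$u=A(0)\,U_{S,S'}$.
\par
The poles of a universal wave determine $\mu$ and $\xi_0$, and then the zeros of
$A$ determine $S$ and $S'$. Since $U_{S,S'}$ has degree $2+|G|+|G'|$, we obtain
the sum in (\ref{count1}). Its asymptotic form follows from Zhai's theorem
\cite{zhai} that $n_g\big((1+\sqrt5)/2\big)^{-g}$ has a finite positive limit.
This proves \textbf{(B)}.

\medskip\noindent
\emph{Step 6. The B\'ezout number of the algebraic system is (\ref{count2}).}
\par
Put $a=p-2$ and $b=W-2$. The case $a=0$ follows from \textbf{(A)}, so let
$a\ge1$. Write $A=k^a+c_1k^{a-1}+\dots+c_a$ and give $c_i$ the weighted degree
$i$. The function $D^{a-i}f$ has degree $p-i$. Hence, in $N[A(D)f]$, a monomial
in $c$ of weighted degree $w$ multiplies an element of $\mathcal E$ of degree at
most $W-w$. It follows that
\[
B=\sum_{i=0}^{b}B_i(c)\,k^{b-i},
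\]
where $B_i$ has weighted degree at most $i$. In particular $B_0$ depends only on
$N$, and it does so linearly. Suppose that $B_0\ne0$ and divide with remainder:
\begin{equation}\label{rem}
B/B_0=AQ+\sum_{j=0}^{a-1}E_j(c)\,k^j .
\end{equation}
The algebraic system is $E_0=\dots=E_{a-1}=0$. The polynomial $E_j$ has weighted
degree at most $b-j$. Let $E_j^*$ be its part of weighted degree exactly $b-j$.
If
\begin{equation}\label{inf}
E_0^*(c)=\dots=E_{a-1}^*(c)=0\quad\text{only for }c=0,
\end{equation}
then the number of solutions, counted with multiplicity, is
\[
\frac{b(b-1)\cdots(b-a+1)}{a!}=\binom ba .
\]
Indeed, the substitution $c_i=z_i^{\,i}$ is a finite map of degree $a!$, and it
gives a system of degrees $b,\dots,b-a+1$ without solutions at infinity, to which
B\'ezout's theorem applies. It remains to prove (\ref{inf}) and the simplicity of
the solutions.

\medskip\noindent
\emph{Step 7. Both properties hold in case \textbf{(C1)}, and for one
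nonlinearity in case \textbf{(C2)}.}
\par
We use reduction modulo a prime. A similar device excludes nonzero solutions of a
weighted homogeneous system in the work \cite{glsw} on the Casas-Alvero
conjecture.
\par
In case \textbf{(C1)} put $q=mp-1$, $N_0=u^m$ and $H=1$. In case \textbf{(C2)}
take a prime $q\in[2p-1,W-1]$, put $N_0=u\,D^{q+1-2p}u$, and choose a monic
$H\in\mathbb Z[k]$ of degree $W-1-q$ as follows: $H=1$ in degree $0$, $H=k$ in
degree $1$, and $H$ irreducible modulo $q$ in higher degree. In both cases $q$ is
odd, $N_0$ has weight $q+1$, and we consider $N=H(D)N_0\in\mathcal V_{p,W}$.
\par
The function $D^jf$ lies in $f\,\mathbb Z[\phi]$, and its leading coefficient as
a polynomial in $\phi$ is $\pm4(j+1)!$. The orders $j$ that occur in
$N_0[A(D)f]$ satisfy $j+1<q$. Therefore
\[
N_0[A(D)f]=f\sum_{j=0}^{q-1}r_j(c)\,\phi^j,\qquad r_j\in\mathbb Z[c],
\]
where $r_{q-1}$ is an integer that is not divisible by $q$. By Eq.~(\ref{F1}),
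\[
B=H(k)\sum_{j=0}^{q-1}r_j(c)\,\frac{(1-k)\cdots(j-k)}{(j+1)!},\qquad
B_0=\frac{r_{q-1}}{q!}.
\]
Only the last term has a denominator divisible by $q$. So the coefficients of
$B/B_0$ have denominators prime to $q$, and
\begin{equation}\label{modq}
B/B_0\equiv\bar B(k):=H(k)\,(k^{q-1}-1)\pmod q .
\end{equation}
The polynomial $\bar B$ does not depend on $c$. By the choice of $H$ it has no
multiple zero in characteristic $q$.
\par
Extend the $q$-adic absolute value from $\mathbb Q$ to a non-Archimedean absolute
value $|\cdot|_q$ on $\mathbb C$. Numbers with $|z|_q\le1$ can be reduced to the
residue field, which has characteristic $q$. By (\ref{modq}), the reductions of
the $E_j$ are the coefficients of the remainder of $\bar B$ on division by $A$.
The reductions of the $E_j^*$ are the coefficients of the remainder of $k^b$.
The latter vanish together only at $c=0$, since the only monic divisor of $k^b$
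of degree $a$ is $k^a$.
\par
Given $c\ne0$, choose $\rho\in\mathbb C\setminus\{0\}$ such that the numbers
$\tilde c_i=c_i/\rho^i$ satisfy $\max_i|\tilde c_i|_q=1$. Suppose either that all
$E_j^*(c)$ vanish, or that all $E_j(c)$ vanish and $|\rho|_q>1$. Division of the
$j$-th equation by $\rho^{b-j}$ then gives $|E_j^*(\tilde c)|_q<1$ for every $j$.
The reduction of $\tilde c$ would be a nonzero common zero of the reduced
$E_j^*$, which is impossible. This proves (\ref{inf}). It also shows that every
solution of the system satisfies $|c_i|_q\le1$ for all $i$.
\par
At a solution we can therefore reduce Eq.~(\ref{rem}), and we obtain
$\bar B=\bar A\bar Q$. Since $\bar B$ is independent of $c$, differentiation of
the reduced Eq.~(\ref{rem}) with respect to $c$ shows that the reduced Jacobian
matrix of the $E_j$ represents the map
\[
\delta A\mapsto-\bar Q\,\delta A \bmod \bar A,\qquad \deg\delta A<a .
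\]
This map is invertible, because $\bar B$ has no multiple zero and so $\bar A$ and
$\bar Q$ are coprime. The Jacobian determinant thus has $q$-adic absolute value
$1$, and the solution is simple. Case \textbf{(C1)} is proved.

\medskip\noindent
\emph{Step 8. Both properties hold for a generic nonlinearity.}
\par
The conditions $B_0\ne0$ and (\ref{inf}) define a Zariski open set
$\Omega\subset\mathcal V_{p,W}$, the second being the nonvanishing of a
resultant. Over $\Omega$ there are no solutions at infinity, so the projection
$(N,c)\mapsto N$ from the set of solutions to $\Omega$ is proper. Hence those $N$
for which some solution has zero Jacobian determinant form a Zariski closed
subset of $\Omega$. Its complement is Zariski open, and it is nonempty by Step 7.
\par
Finally we check that $[2p-1,3p-1]$ contains a prime. For $2\le p\le12$ one of
$5,11,17,23$ lies in this interval. For $p\ge13$ we apply to $n=2p$ Nagura's
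theorem \cite{nag} that there is a prime between $n$ and $6n/5$ whenever
$n\ge25$.
\end{proof}

We now give some examples. Consider the equation
\begin{equation}\label{evol}
u_t+(u^m)_x+\sum_{j=1}^{(m-1)p}\sigma_j\,\frac{\partial^{j+1}u}{\partial x^{j+1}}=0,
\end{equation}
which has dispersive terms of odd grade and dissipative terms of even grade. We
fix the length scale by $\xi=(x-vt)/2$, so that $\partial/\partial x=D$. One
integration leads to Eq.~(\ref{ode}) with $N=u^m$ and $L=-v+\sum\sigma_jk^j$. By
Dirichlet's theorem, \textbf{(C1)} applies to infinitely many $p$ for each
$m\ge2$. For $m=2$ the theorem gives the following numbers.
\begin{center}
\begin{tabular}{l|ccccc}
order $p+1$ of Eq.~(\ref{evol}) & 3 & 4 & 5 & 7 & 8\\ \hline
all complex profiles & 1 & 4 & 15 & 210 & 792\\
universal waves & 1 & 2 & 5 & 26 & 54
\end{tabular}
\end{center}
Order $4$ is the generalized Kuramoto--Sivashinsky equation \cite{kudr90}, and
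here the count is easy to confirm. For $A=k-\lambda$ we find
\[
B=\tfrac{2}{15}(1-k^2)(k^2-5\lambda k+5\lambda^2+1),\qquad
B(\lambda)=\tfrac{2}{15}(1-\lambda^4).
\]
There are four profiles, and $\lambda=\pm1$ give the two universal waves.
\par
Next let $S$ have the gaps $1,3$ and let $S'$ have none. Then
$U_{S,S'}=\frac83V$, where $V=y^2(1+4y)/(1+y)^4$. Division of $B$ by $A$ for the
nonlinearities $u^2$ and $(Du)^2$ gives
\begin{align*}
V^2&=\tfrac{1}{840}(1+D)(2-D)(5-D)(26-3D)\,V,\\
(DV)^2&=\tfrac{1}{1260}(1+D)(2-D)(5-D)(12+2D+8D^2-D^3)\,V .
\end{align*}
By part \textbf{(B)} there is such an identity for every nonlinear monomial. The
first identity shows that the equation
\[
u_t+(u^2)_x-48u_{xx}+165u_{xxx}-44u_{xxxx}+3u_{xxxxx}=0
\]
has the asymmetric solitary wave
\[
u(x,t)=\frac{840\,y^2(1+4y)}{(1+y)^4},\qquad y=e^{x-260t}.
\]

\section{The particular classes \textbf{(1A)} and \textbf{(1B)}}
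The reflection $\xi\to-\xi$ takes $A(D)f$ to $A(-D)f$. For $S'=S$ the polynomial
$A$ is even, and by Eq.~(\ref{F2}) the wave
\[
U_{S,S}=\prod_{s\in G}\Big(1-\frac{D^2}{s^2}\Big)f
\]
is a polynomial in $f$ of degree $|G|+1$. If all grades in $N$ are odd, then $B$
and $L=-B/A$ are odd. If all are even, then $B$ and $L$ are even. The linear part
supplied by the theorem therefore keeps the equation in its class \textbf{(1A)}
or \textbf{(1B)}. Up to positive factors, the waves of genus at most $4$ are as
follows.
\begin{center}
\begin{tabular}{ll|ll}
gaps & wave & gaps & wave\\ \hline
none & $f$ & $1,2,3,4$ & $f^5$\\
$1$ & $f^2$ & $1,2,3,5$ & $f^4+2f^5$\\
$1,2$ & $f^3$ & $1,2,3,6$ & $10f^4+9f^5$\\
$1,3$ & $f^2+f^3$ & $1,2,3,7$ & $11f^4+6f^5$\\
$1,2,3$ & $f^4$ & $1,2,4,5$ & $16f^3+24f^4+27f^5$\\
$1,2,4$ & $2f^3+3f^4$ & $1,2,4,7$ & $40f^3+60f^4+27f^5$\\
$1,2,5$ & $32f^3+21f^4$ & $1,3,5,7$ & $5f^2+5f^3+3f^4+f^5$\\
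$1,3,5$ & $2f^2+2f^3+f^4$ & &
\end{tabular}
\end{center}
\par
An example from class \textbf{(1A)} is the Korteweg--de Vries equation of order
$2g+3$,
\begin{equation}\label{kdv}
u_t+(u^2)_x+\sum_{j=1}^{g+1}\sigma_{2j}\frac{\partial^{2j+1}u}{\partial x^{2j+1}}=0 .
\end{equation}
Each semigroup of genus $g$ gives real coefficients $\sigma_{2j}$ and a positive
solitary wave. For $g=0,1,2$ we recover the Korteweg--de Vries soliton, the
$1/\cosh^4$ wave of the fifth-order equation, and the two known waves of the
seventh-order equation \cite{dp,mh}. Polynomial waves of Eq.~(\ref{kdv}) were
studied further in \cite{pzdh}, and we do not claim individual entries of low
genus as new.
\par
The even profiles can be counted too. \emph{If $4g+3$ is prime, then exactly
$\binom{2g+1}{g}$ even monic polynomials $A$ of degree $2g$ give a solution of
Eq.~(\ref{kdv}) for some complex $\sigma_{2j}$ and $v$.} To prove this, apply
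Step 7 with $m=2$, $p=2g+2$ and $q=4g+3$. Two different solutions $c,c'$ cannot
have the same reduction. Indeed, in the Taylor expansion of $E(c')-E(c)$ the
linear term would have $q$-adic maximum norm $\|c'-c\|_q<1$, and the remaining
terms would have norm at most $\|c'-c\|_q^2$, so the sum could not vanish. The
number of solutions equals the number of monic divisors of $k^{q-1}-1$ of degree
$2g$ in characteristic $q$. Reduction is therefore a bijection onto these
divisors. It commutes with $A(k)\to A(-k)$, and an even divisor is a choice of
$g$ of the $2g+1$ pairs of opposite zeros. This proves the statement. The orders
$5$, $7$ and $11$ thus have exactly $3$, $10$ and $126$ even profiles, of which
$1$, $2$ and $7$ are universal.
\par
An example from class \textbf{(1B)} is the Boussinesq-type equation
\begin{equation}\label{bous}
u_{tt}=(u^2)_{xx}+\sum_{j=1}^{g+1}\sigma_{2j}\frac{\partial^{2j+2}u}{\partial x^{2j+2}} .
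\end{equation}
Two integrations give Eq.~(\ref{ode}) with $N=u^2$ and
$L=-v^2+\sum\sigma_{2j}k^{2j}$. For $u=\gamma U_{S,S}$ with $\gamma>0$,
integration of Eq.~(\ref{ode}) over the real line yields
$-L(0)=\int u^2d\xi\big/\int u\,d\xi>0$. The velocity $v$ is therefore real, and
each semigroup of genus $g$ gives an equation (\ref{bous}) with a positive wave
that can travel in either direction.

\section{Concluding remarks}
For waves built from $f$ and $f_\xi$, the algebraic system of the method of
simplest equation says that one polynomial divides another. The solutions common
to all nonlinearities come from pairs of numerical semigroups, and $1/\cosh^2$ is
the first of exponentially many such waves. Since part \textbf{(B)} assumes no
ansatz, no other simplest equation can produce a further universal wave. The
total number of solutions is a binomial coefficient, in every degree $p$ for a
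generic nonlinearity of weight at least $3p$, and in infinitely many degrees for
each power $u^m$.
\par
Our counts refer to pairs consisting of a wave and a linear part. An equation
with prescribed coefficients has a wave in $\mathcal E$ only when (\ref{div})
holds. Two questions remain open. The number (\ref{count2}) counts complex
profiles, and for the real ones we have only the lower bound (\ref{count1}).
Also, we have not proved (\ref{count2}) for $N=u^m$ when $mp-1$ is composite,
although part \textbf{(B)} supplies real waves in these degrees as well.

\end{document}
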